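\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ra}{\rightarrow}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\At}{At}

\begin{document}

\title[Connections on a principal $2$-bundle]{Existence of connections on a principal $2$-bundle over a proper Lie groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

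\begin{abstract}
We prove that a principal $2$-bundle over a proper Lie groupoid, with an arbitrary strict structure Lie $2$-group, admits a strict connection if and only if its projection is surjective on isotropy Lie algebras. In particular, every principal $2$-bundle over an orbifold groupoid admits one. The earlier criterion of Chatterjee, Chaudhuri and Koushik was only sufficient, and required an \'etale base and a categorical connection. We show that the categories of strict and semi-strict connections are always equivalent, and we compute them over orbifold groupoids. We determine the Lie $2$-groups all of whose bundles admit connections, over proper and over arbitrary Lie groupoids. Finally, we give a necessary and sufficient condition for a surjective submersion defined on a proper Lie groupoid to admit a multiplicative Ehresmann connection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
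\tableofcontents

\section{Introduction}

A principal bundle over a manifold always has a connection, because its Atiyah sequence \cite{At} is a sequence of smooth vector bundles and therefore splits. In higher gauge theory the base is replaced by a Lie groupoid and the structure group by a Lie $2$-group. A splitting must then respect the composition of arrows, and it may fail to exist.

For an ordinary structure group the question was studied by Laurent-Gengoux, Tu and Xu. They showed that a connection can exist only if the identity components of the isotropy groups act trivially on the bundle, and that one always exists over an orbifold \cite[Proposition 3.10 and Theorem E]{LTX}. Connections on principal $2$-bundles over manifolds were developed by Waldorf \cite{Wa}, and connections on Lie groupoid extensions by Laurent-Gengoux, Sti\'enon and Xu \cite{LSX}. Fernandes and M\u{a}rcu\c{t} proved that the latter exist whenever the total groupoid is proper \cite{FM}. Recently Lau and M\u{a}rcu\c{t} \cite{LM} extended the notion to all surjective submersions of Lie groupoids. They found that existence can fail for proper groupoids, and established it for several classes, among them proper uniform fibrations and proper families.

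We work in the framework of Chatterjee, Chaudhuri and Koushik \cite{CCK}. To a principal $2$-bundle $\pi\colon\mb E\ra\mb X$ over a Lie groupoid they attach an Atiyah sequence of VB-groupoids. A strict connection is a retraction of this sequence, and a semi-strict connection is a retraction up to a $2$-isomorphism. They identify the two categories of connections with categories of differential forms \cite[Theorem 5.16]{CCK}. They also prove that a connection exists if $\mb X$ is proper and \'etale and $\mb E$ has a \emph{categorical connection}, that is, an equivariant functorial lifting of arrows \cite[Proposition 5.23]{CCK}; see also \cite{Ch}. The last hypothesis means that $\mb E$ is induced from a bundle with an ordinary structure group. It excludes, for instance, every nonsplit central extension. Existence matters in applications, since the Chern--Weil map of Herrera-Carmona and Ortiz \cite{HO} is built from a connection.

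In this paper we solve the existence problem over every proper Lie groupoid. Let $(G,H,\tau,\alpha)$ be the crossed module of the structure $2$-group. For each object $p$ of $\mb E$ there is a natural linear map
\[
\nu_p\colon \mf i_{\pi(p)}\longrightarrow L(G)/\tau(L(H)),
\]
defined on the isotropy Lie algebra of $\mb X$ at $\pi(p)$. Our main result, Theorem~\ref{T:main}, states that \emph{if $\mb X$ is proper, then $\mb E$ admits a strict connection if and only if all the maps $\nu_p$ vanish}. The base need not be \'etale or regular, $\mb E$ need not be proper, and $\tau(H)$ need not be closed. Over an orbifold groupoid the condition is empty, so the categorical connection of \cite{CCK} is not needed. For trivial $H$, the theorem shows that the necessary condition of \cite{LTX} is sufficient over all proper Lie groupoids.

We also sharpen \cite[Theorem 5.16]{CCK}. The four categories occurring there are all equivalent, and over an orbifold groupoid we compute their isomorphism classes and automorphism groups.

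It is natural to ask whether the criterion survives without properness, or for submersions that are not principal. Both answers are negative, in a precise way. Without properness it fails for \emph{every} Lie $2$-group except those for which $\tau\colon L(H)\ra L(G)$ is bijective, and for those a connection always exists. We do not give a criterion for an individual bundle over a nonproper base. For a general surjective submersion defined on a proper Lie groupoid, the criterion has to be corrected by a condition on the normal representations. The corrected condition is necessary and sufficient, which settles the existence problem of \cite{LM} when the total groupoid is proper.

The proof of the main result has two steps. The first reduces the problem to a splitting of two-term complexes, by a single integration over the groupoid. It is in the spirit of the vanishing theorems of \cite{Cr,AC,CMS}, and the integrand is modelled on the averaging formulas of Zung \cite{Zu} and Trentinaglia \cite{Tr}. The second step passes from a pointwise condition to a smooth splitting, across points where the dimension of the orbits jumps. Here we combine the linearization theorem for proper groupoids with the classical radial gauge.

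\subsection*{The outline and organization of the paper}
Section~\ref{S:prelim} collects the definitions and compares strict with semi-strict connections. Section~\ref{S:avg} contains the averaging arguments, and Section~\ref{S:exist} the main theorem. In Section~\ref{S:cat} we describe the category of connections. In Section~\ref{S:groups} we find the Lie $2$-groups for which connections always exist. Section~\ref{S:sub} treats general submersions.

\textbf{Notations and conventions}: Manifolds are Hausdorff and second countable. We write $\mb X=[X_1\rra X_0]$ for a Lie groupoid, and $\gamma_2\circ\gamma_1$ is defined when $s(\gamma_2)=t(\gamma_1)$. Its Lie algebroid is $A(\mb X)=\ker s_*|_{X_0}$, with anchor $\rho=t_*$. At an object $x$, the isotropy Lie algebra is $\mf i_x=\ker\rho_x$, and the isotropy group acts on the normal space $N_x=\operatorname{coker}\rho_x$. The Lie algebra of a Lie group $G$ is $L(G)$, and $\delta_p(\xi)$ is the fundamental vector of $\xi\in L(G)$ at $p$. The differential of $\tau$ is again written $\tau$. The notation $u^{-1}du$ stands for the pull-back of the left Maurer--Cartan form; our groups need not be matrix groups.

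\section{Principal $2$-bundles, VB-groupoids and connections}\label{S:prelim}

\subsection{Principal $2$-bundles}
Throughout, $\mb G=[G_1\rra G_0]$ is the Lie $2$-group of a Lie crossed module $(G,H,\tau,\alpha)$. Thus $G_0=G$, $G_1=H\rtimes_\alpha G$, and
\[
s(h,g)=g,\qquad t(h,g)=\tau(h)g,\qquad (h_2,g_2)\circ(h_1,g_1)=(h_2h_1,g_1).
\]

\begin{definition}[\cite{CCK}]
A \emph{principal $\mb G$-bundle} over $\mb X$ is a morphism of Lie groupoids $\pi\colon\mb E\ra\mb X$, with a smooth functor $\mb E\times\mb G\ra\mb E$ that makes $E_i\ra X_i$ a principal $G_i$-bundle for $i=0,1$.
\end{definition}

Functoriality gives $(ak)\circ(bk')=(a\circ b)(k\circ k')$ for composable pairs $a,b\in E_1$ and $k,k'\in G_1$. Since $s\colon G_1\ra G$ is onto with kernel $H$, the map
\begin{equation}\label{E:Hbundle}
(\pi,s)\colon E_1\longrightarrow X_1\times_{s,X_0,\pi}E_0
\end{equation}
is a principal $H$-bundle for the action $a\mapsto a(h,e)$. Moreover $t(a(h,e))=t(a)\tau(h)$.

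The subspace $\tau(L(H))$ is a $G$-invariant ideal of $L(G)$. We put
\[
\mf q=L(G)/\tau(L(H))
\]
and denote the projection by $\xi\mapsto\overline\xi$. Differentiating the identity $\tau(h)g\tau(h)^{-1}g^{-1}=\tau(h\,\alpha_g(h^{-1}))$ at $g=e$ shows that $\tau(H)$ acts trivially on $\mf q$. For a $\mf q$-valued $1$-form $a$ and a smooth $G$-valued function $u$, set $a^u=\Ad_{u^{-1}}a+\overline{u^{-1}du}$. Then
\begin{equation}\label{E:gauge}
(a^u)^{u'}=a^{uu'},\qquad a^{\tau(h)}=a
\end{equation}
for all smooth functions $u'$ with values in $G$ and $h$ with values in $H$.

\subsection{VB-groupoids}
A VB-groupoid $\mb V=[V_1\rra V_0]$ over $\mb X$ is a Lie groupoid in which $V_i\ra X_i$ are vector bundles and all structure maps are linear over those of $\mb X$; see \cite{GM}. Its source and target are fibrewise surjective. We write $0_\gamma$ for the zero vector over $\gamma\in X_1$. The \emph{core} is $C=\ker s|_{X_0}$, and the \emph{core complex} is
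\[
\partial=t|_C\colon C\longrightarrow V_0 .
\]
The map $c\mapsto c\circ0_\gamma$ identifies $C_{t(\gamma)}$ with the fibre of $\ker s$ over $\gamma$. The core complex of $T\mb X$ is the anchor $\rho\colon A(\mb X)\ra TX_0$.

Morphisms $\Phi\colon\mb U\ra\mb V$ always cover the identity of the base. They form a vector space, and each induces a chain map $(\Phi_C,\Phi_0)$ of core complexes. A $2$-morphism $\eta\colon\Phi\Rightarrow\Phi'$ is a natural transformation that is a vector bundle map $U_0\ra V_1$ over the unit map. It can be written uniquely as $\eta(y)=1_{\Phi_0(y)}+\lambda(y)$, where $\lambda$ is a bundle map from $U_0$ to the core of $\mb V$. By linearity of composition, naturality says that
\begin{equation}\label{E:D}
\Phi'-\Phi=D\lambda,\qquad (D\lambda)(u):=\lambda(t u)\circ0_\gamma\circ\lambda(s u)^{-1}
\end{equation}
for $u$ over $\gamma$. For every $\lambda$, the map $D\lambda$ is a morphism, and it induces the chain map $(\lambda\partial,\partial\lambda)$.

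\subsection{Strict, semi-strict and reduced connections}
The Atiyah sequences of $E_0\ra X_0$ and $E_1\ra X_1$ form an exact sequence of VB-groupoids over $\mb X$ \cite[Proposition 4.3]{CCK},
\begin{equation}\label{E:Atiyah}
0\longrightarrow\Ad(\mb E)\xrightarrow{\ j\ }\At(\mb E)\xrightarrow{\ \pi_*\ }T\mb X\longrightarrow0,
\end{equation}
where $\At(E_i)=TE_i/G_i$ and $\Ad(E_i)=(E_i\times L(G_i))/G_i$.

\begin{definition}[\cite{CCK}]
A morphism $R\colon\At(\mb E)\ra\Ad(\mb E)$ is a \emph{strict connection} if $Rj=\id$, and a \emph{semi-strict connection} if $Rj$ is $2$-isomorphic to $\id$. With all $2$-morphisms as arrows, these form the categories $C^{\rm strict}_{\mb E}\subset C^{\rm semi}_{\mb E}$.
\end{definition}

Through the relation $jR+\Sigma\pi_*=\id$, strict connections correspond to morphisms $\Sigma\colon T\mb X\ra\At(\mb E)$ with $\pi_*\Sigma=\id$. A morphism $R\colon\At(\mb E)\ra\Ad(\mb E)$ is also the same as a pair of equivariant forms $\omega_i\in\Omega^1(E_i,L(G_i))$ defining a functor $T\mb E\ra L(\mb G)$. Functoriality means that $\omega_1=(\beta,s^*\omega_0)$, where the $L(H)$-valued form $\beta$ satisfies
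\begin{equation}\label{E:forms}
t^*\omega_0-s^*\omega_0=\tau(\beta),\qquad \beta(v_2\circ v_1)=\beta(v_2)+\beta(v_1).
\end{equation}
The morphism $R$ is a strict connection exactly when $\omega_0$ and $\omega_1$ are principal connections. By \cite[Theorem 5.16]{CCK}, this identifies $C^{\rm strict}_{\mb E}$ and $C^{\rm semi}_{\mb E}$ with categories $\Omega^{\rm strict}_{\mb E}$ and $\Omega^{\rm semi}_{\mb E}$ of connection forms, whose arrows are the equivariant, fibrewise linear natural transformations.

\begin{proposition}\label{P:semi}
Over any Lie groupoid, the inclusion $C^{\rm strict}_{\mb E}\subset C^{\rm semi}_{\mb E}$ is an equivalence of categories.
\end{proposition}
\begin{proof}
The inclusion is full. Let $R$ be semi-strict, so that $Rj=\id+D\lambda$. Extend $\lambda$ from the subbundle $\Ad(E_0)$ to a bundle map $\lambda'$ defined on $\At(E_0)$. Then $(D\lambda')j=D\lambda$. Hence $R-D\lambda'$ is a strict connection, and it is isomorphic to $R$.
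\end{proof}

We may therefore say that $\mb E$ \emph{admits a connection} without specifying the kind.

\begin{definition}
A \emph{reduced connection} is a $G$-equivariant form $\theta\in\Omega^1(E_0,\mf q)$ such that $\theta(\delta_p(\xi))=\overline\xi$ for all $p$ and $\xi$, and $s^*\theta=t^*\theta$.
\end{definition}

If $R$ is a strict or semi-strict connection, then $\overline{\omega_0}$ is a reduced connection, by \eqref{E:D} and \eqref{E:forms}. We call it the \emph{reduction} of $R$. Isomorphic connections have the same reduction, since adding $D\lambda$ changes $\omega_0$ by a form with values in $\tau(L(H))$.

\subsection{Proper Lie groupoids}
A Lie groupoid is \emph{proper} if $(s,t)\colon X_1\ra X_0\times X_0$ is a proper map. This holds in particular when $s$ is proper, as is assumed in \cite{CCK}. We use two standard facts about a proper Lie groupoid $\mb X$.

\begin{itemize}
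\item[(P1)] There is a smooth family of probability densities $\mu_x$ on the fibres $s^{-1}(x)$ such that $s$ is proper on the support of the family and
\[
\int\varphi(\kappa\circ\gamma)\,d\mu_{t(\gamma)}(\kappa)=\int\varphi(\kappa)\,d\mu_{s(\gamma)}(\kappa)
\]
for all $\gamma\in X_1$ and all smooth $\varphi$. It is the product of a Haar system and a cut-off function; see \cite{Cr,CS}.
\item[(P2)] Let $x\in X_0$ have isotropy group $K$, which is compact. The restriction of $\mb X$ to some open neighbourhood of $x$ is isomorphic to
\[
[O\times O\rra O]\times[K\times B\rra B],
\]
with $x$ corresponding to $(0,0)$. The first factor is the pair groupoid of an open ball $O\subset\mb R^n$. The second is the action groupoid of a $K$-invariant open ball $B\subset N_x$. This is a local form of the linearization theorem \cite{We,Zu,CS}; see \cite[Section 3]{PPT}.
\end{itemize}

\section{VB-groupoids over a proper Lie groupoid}\label{S:avg}

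In this section $\mb X$ is proper. Let $q\colon\mb W\ra\mb U$ be a fibrewise surjective morphism of VB-groupoids over $\mb X$. A \emph{core splitting} of $q$ is a pair of bundle maps $\Sigma_C$ and $\Sigma_0$, right inverse to $q_C$ and $q_0$ respectively, with $\partial\Sigma_C=\Sigma_0\partial$. This notion makes sense over any open subset of $X_0$, invariant or not.

\begin{proposition}\label{P:split}
There is a morphism $\Sigma\colon\mb U\ra\mb W$ with $q\Sigma=\id$ if and only if $q$ has a core splitting near every point of $X_0$.
\end{proposition}
\begin{proof}
Necessity is clear. The conditions on a core splitting are pointwise and affine, so local core splittings are glued by a partition of unity into a global one $(\Sigma_C,\Sigma_0)$.

We first construct a bundle map $S\colon U_1\ra W_1$ such that
\begin{equation}\label{E:S}
qS=\id,\qquad tS=\Sigma_0t,\qquad S(c\circ0_\gamma)=\Sigma_C(c)\circ0_\gamma
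\end{equation}
for all $c$ in the core of $\mb U$. The third formula defines $S$ on the subbundle $\ker s$. The first two hold there, because $q\Sigma_C=\id$ and $\partial\Sigma_C=\Sigma_0\partial$. The map $q$ is surjective on cores, hence on $\ker s$, and by inversion on $\ker t$. Therefore
\[
(q,t)\colon W_1\longrightarrow\{(u,w)\in U_1\times W_0: t u=q w\}
\]
is a surjective map of vector bundles over $X_1$. On a complement of $\ker s$ in $U_1$, define $S$ as a linear lift of $u\mapsto(u,\Sigma_0t u)$. This gives \eqref{E:S}. Note that $S$ maps $\ker s$ into $\ker s$, and that $S(c\circ0_\gamma)=S(c)\circ0_\gamma$ for every $c\in\ker s$.

Let $u\in U_1$ lie over $\gamma$, and let $\kappa\in s^{-1}(t(\gamma))$. Choose $v\in U_1$ over $\kappa$ with $s v=t u$, and put
\[
S^\kappa(u)=S(v)^{-1}\circ S(v\circ u).
\]
The composite is defined because $tS=\Sigma_0t$. It lies over $\gamma$, and $qS^\kappa(u)=u$. It does not depend on $v$. Indeed, another choice is $v+c$ with $s c=0$, and $(v+c)\circ u=v\circ u+c\circ0_\gamma$. So the composite changes by
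\[
S(c)^{-1}\circ S(c\circ0_\gamma)=S(c)^{-1}\circ S(c)\circ0_\gamma=0_\gamma .
\]
Choosing $v$ by means of a linear splitting of $s$, we see that $S^\kappa(u)$ is smooth in $(\kappa,u)$ and linear in $u$.

Now let $u_2,u_1$ be composable, lying over $\gamma_2,\gamma_1$, and take $v$ over $\kappa$ with $s v=t u_2$. We may compute $S^{\kappa\circ\gamma_2}(u_1)$ using the vector $v\circ u_2$. This gives
\begin{equation}\label{E:mult}
S^\kappa(u_2)\circ S^{\kappa\circ\gamma_2}(u_1)=S(v)^{-1}\circ S(v\circ u_2\circ u_1)=S^\kappa(u_2\circ u_1).
\end{equation}
Define a smooth bundle map, right inverse to $q$, by
\[
\Sigma(u)=\int S^\kappa(u)\,d\mu_{t(\gamma)}(\kappa).
\]
The composable pairs of $\mb W$ over $(\gamma_2,\gamma_1)$ form a vector space on which composition is linear. Integrating \eqref{E:mult} and using (P1), we find that $\Sigma(u_2)$ and $\Sigma(u_1)$ are composable, with composite $\Sigma(u_2\circ u_1)$. In particular $\Sigma$ takes units to idempotents, which are units. Thus $\Sigma$ is a morphism of VB-groupoids.
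\end{proof}

The same method detects $2$-isomorphisms.

\begin{proposition}\label{P:homotopy}
Two morphisms $\mb U\ra\mb V$ are $2$-isomorphic if and only if the induced maps of core complexes differ by $(\lambda\partial,\partial\lambda)$, for some bundle map $\lambda$ from $U_0$ to the core of $\mb V$.
\end{proposition}
\begin{proof}
By \eqref{E:D}, it suffices to show that a morphism $\Phi$ with $\Phi_C=0$ and $\Phi_0=0$ has the form $D\lambda$. Such a $\Phi$ vanishes on $\ker s$ and takes values in $\ker s\cap\ker t$. For $y\in U_0$ over $x$ and $\kappa\in s^{-1}(x)$, put
\[
\lambda^\kappa(y)=\Phi(v)^{-1}\circ0_\kappa,
\]
where $v$ is any vector over $\kappa$ with $s v=y$. This is an element of the core at $x$. It is independent of $v$, smooth in $(\kappa,y)$ and linear in $y$. For $u$ over $\gamma$ and $\kappa\in s^{-1}(t(\gamma))$, the identity $\Phi(v\circ u)=\Phi(v)\circ\Phi(u)$ becomes
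\[
\Phi(u)=\lambda^\kappa(t u)\circ0_\gamma\circ\lambda^{\kappa\circ\gamma}(s u)^{-1}.
\]
Integration gives $\Phi=D\lambda$ with $\lambda(y)=\int\lambda^\kappa(y)\,d\mu_x(\kappa)$.
\end{proof}

\section{Existence of connections over a proper Lie groupoid}\label{S:exist}

\subsection{The isotropy obstruction}
Let $\pi\colon\mb E\ra\mb X$ be a principal $\mb G$-bundle, $p\in E_0$ and $x=\pi(p)$. Identify the fibres of $\At(E_1)$ at $1_x$ and of $\At(E_0)$ at $x$ with $T_{1_p}E_1$ and $T_pE_0$. The core complexes of \eqref{E:Atiyah} at $x$ are then the columns of the following diagram, whose rows are exact.
\[
\begin{tikzcd}
0\arrow[r]&L(H)\arrow[r]\arrow[d,"\tau"]&A_p(\mb E)\arrow[r,"\pi_*"]\arrow[d,"\rho"]&A_x(\mb X)\arrow[r]\arrow[d,"\rho"]&0\\
0\arrow[r]&L(G)\arrow[r,"\delta_p"]&T_pE_0\arrow[r,"\pi_*"]&T_xX_0\arrow[r]&0
\end{tikzcd}
\]

\begin{definition}
The \emph{isotropy obstruction} $\nu_p\colon\mf i_x\ra\mf q$ is the connecting map of this diagram. That is, $\nu_p(\eta)=\overline\xi$ if $\eta$ has a lift $\widetilde\eta\in A_p(\mb E)$ with $\rho(\widetilde\eta)=\delta_p(\xi)$.
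\end{definition}

We have $\nu_{pg}=\Ad_{g^{-1}}\nu_p$, so the vanishing of $\nu_p$ depends only on $x$. By the snake lemma, $\nu_p=0$ exactly when $\pi_*\colon\mf i_p\ra\mf i_x$ is onto.

\subsection{Local splitting}
The rank of the anchor of $\mb X$ may jump, so linear algebra at each point does not produce a smooth core splitting. The next lemma overcomes this.

\begin{lemma}\label{L:local}
Suppose that $\mb X$ is proper and that the isotropy obstruction vanishes over $x\in X_0$. Then there are sections $\sigma_0$ of $E_0\ra X_0$ near $x$, and $\sigma_1$ of $E_1\ra X_1$ near $1_x$, such that $s\sigma_1=\sigma_0s$ and $t\sigma_1=\sigma_0t$.
\end{lemma}
\begin{proof}
Use the model (P2). Identify $B$ with $\{0\}\times B$, and $K\times B$ with the set of arrows between its points. Let $K^\circ$ be the identity component of $K$. Since $B$ is contractible, there is a section $\sigma\colon B\ra E_0$.

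\emph{Step 1: a flat form on $K^\circ\times B$.} By a \emph{lift} we mean a section $\ell$ of $E_1$, over an open subset of $K^\circ\times B$, with $s\ell(k,b)=\sigma(b)$. A lift determines a $G$-valued function $f$ by
\[
t\ell(k,b)=\sigma(kb)f(k,b).
\]
By \eqref{E:Hbundle}, lifts exist locally, and a change of lift replaces $f$ by $f\tau(h)$ with $h$ smooth. By \eqref{E:gauge}, the form
\[
\vartheta=\overline{f^{-1}df}
\]
is therefore defined on all of $K^\circ\times B$. It satisfies $d\vartheta+\frac12[\vartheta,\vartheta]=0$ in the Lie algebra $\mf q$.

Let $\ell_1,\ell_2,\ell_3$ be lifts defined near $(k_1,b)$, $(k_2,k_1b)$ and $(k_2k_1,b)$, with functions $f_1,f_2,f_3$. The arrow $\bigl(\ell_2(k_2,k_1b)1_{f_1(k_1,b)}\bigr)\circ\ell_1(k_1,b)$ lies over $(k_2k_1,b)$ and has source $\sigma(b)$. Comparing it with $\ell_3$, we get locally
\begin{equation}\label{E:cocycle}
f_3(k_2k_1,b)=f_2(k_2,k_1b)\,f_1(k_1,b)\,\tau\bigl(h(k_2,k_1,b)\bigr)
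\end{equation}
with $h$ smooth. Taking $b=0$ and keeping $k_2$ fixed, we see that the restriction of $\vartheta$ to $K^\circ\times\{0\}$ is left invariant. Using a lift with $\ell(e,0)=1_{\sigma(0)}$, we see that its value at $e$ is $\nu_{\sigma(0)}$. So this restriction is zero, for every choice of $\sigma$.

\emph{Step 2: the choice of $\sigma$.} For $a\in\Omega^1(B,\mf q)$ and $k\in K^\circ$, put
\begin{equation}\label{E:action}
a\cdot k=(k^*a)^{f(k,\cdot)}=\Ad_{f(k,\cdot)^{-1}}k^*a+\vartheta|_{\{k\}\times B}.
\end{equation}
By \eqref{E:gauge} and \eqref{E:cocycle}, this is a well defined affine right action. The form $a=\int_{K^\circ}(0\cdot k)\,dk$, where $dk$ is the normalized Haar measure, is a fixed point.

Let $\mc R$ be the Euler vector field of $B$. Choose an $L(G)$-valued form $\widetilde a$ that projects to $a$. Let $u\colon B\ra G$ be its parallel transport along rays. Thus $u(b)=g(1)$, where
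\[
g'(r)g(r)^{-1}=-\widetilde a_{rb}(b),\qquad g(0)=e .
\]
Then $u$ is smooth and $u(rb)=g(r)$, whence $a^u(\mc R)=0$. Replacing $\sigma$ by $\sigma u$ replaces $f(k,b)$ by $u(kb)^{-1}f(k,b)u(b)$. By \eqref{E:gauge}, the form $a^u$ is fixed by the new action. We may thus assume that the action \eqref{E:action} has a fixed point $a$ with $a(\mc R)=0$.

\emph{Step 3: now $\vartheta=0$.} The group $K^\circ$ acts linearly, so it preserves $\mc R$. Evaluating $a\cdot k=a$ on $\mc R$ gives $\vartheta(\mc R)=0$, where $\mc R$ is regarded as a vector field on $K^\circ\times B$. Hence
\[
\mc L_{\mc R}\vartheta=d(\vartheta(\mc R))-[\vartheta(\mc R),\vartheta]=0 .
\]
So $\vartheta$ is invariant under $(k,b)\mapsto(k,\varepsilon b)$ for $0<\varepsilon\le1$. Letting $\varepsilon\ra0$, we find that $\vartheta$ is the pull-back of its restriction to $K^\circ\times\{0\}$. By Step 1, $\vartheta=0$.

Take a lift with $\ell(e,0)=1_{\sigma(0)}$. Then $f(e,0)=e$, and $f^{-1}df$ has values in $\tau(L(H))$. Near $(e,0)$, the function $f$ therefore takes values in the plaque through $e$ of the left invariant foliation of $G$ defined by $\tau(L(H))$. The map $\tau$ is a submersion from a neighbourhood of $e$ in $H$ to this plaque. So $f=\tau(h)$ near $(e,0)$, with $h$ smooth. Replacing $\ell$ by $\ell\,(h^{-1},e)$, we obtain
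\[
s\ell(k,b)=\sigma(b),\qquad t\ell(k,b)=\sigma(kb)
\]
near $(e,0)$.

\emph{Step 4: the orbit directions.} The arrows $((o,0),(e,b))$ from $(0,b)$ to $(o,b)$ are parametrized by the contractible manifold $O\times B$. By \eqref{E:Hbundle}, they lift to a smooth family of arrows $m(o,b)\in E_1$ with source $\sigma(b)$. The required sections are
\begin{align*}
\sigma_0(o,b)&=t\,m(o,b),\\
\sigma_1\bigl((o',o),(k,b)\bigr)&=m(o',kb)\circ\ell(k,b)\circ m(o,b)^{-1}.\qedhere
\end{align*}
\end{proof}

\subsection{The existence criterion}
We can now prove the main result.

\begin{theorem}\label{T:main}
Let $\mb G$ be any Lie $2$-group, and let $\pi\colon\mb E\ra\mb X$ be a principal $\mb G$-bundle over a proper Lie groupoid. The following are equivalent.
\begin{enumerate}
\item $\mb E$ admits a strict connection.
\item $\mb E$ admits a semi-strict connection.
\item $\mb E$ admits a reduced connection.
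\item $\nu_p=0$ for every $p\in E_0$.
\item $\pi_*\colon\mf i_p\ra\mf i_{\pi(p)}$ is surjective for every $p\in E_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have already seen that (1)$\Rightarrow$(2)$\Rightarrow$(3) and (4)$\Leftrightarrow$(5). Let $\theta$ be a reduced connection, and let $\widetilde\eta\in A_p(\mb E)$ lift $\eta\in\mf i_{\pi(p)}$. Then
\[
\nu_p(\eta)=\theta(t_*\widetilde\eta)=\theta(s_*\widetilde\eta)=0,
\]
which proves (3)$\Rightarrow$(4).

Assume (4), let $x\in X_0$, and take $\sigma_0,\sigma_1$ from Lemma~\ref{L:local}. The maps $v\mapsto[\sigma_{i*}v]$ are local right inverses of $\At(E_i)\ra TX_i$, and they commute with source and target. So they restrict to a core splitting of $\pi_*\colon\At(\mb E)\ra T\mb X$ near $x$. Proposition~\ref{P:split} gives a right inverse of $\pi_*$, that is, a strict connection.
\end{proof}

\begin{corollary}\label{C:orbifold}
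Every principal $2$-bundle over a proper Lie groupoid with finite isotropy groups admits a strict connection. This applies in particular to all proper \'etale Lie groupoids.
\end{corollary}

\begin{corollary}
Let $G$ be a Lie group. A principal $G$-bundle over a proper Lie groupoid admits a connection in the sense of \cite{LTX} if and only if the identity component of each isotropy group acts trivially on the corresponding fibre.
\end{corollary}
\begin{proof}
Take $H$ trivial. By \eqref{E:forms}, a strict connection is a principal connection with $s^*\omega_0=t^*\omega_0$, which is the notion of \cite{LTX}. The isotropy group acts on the fibre by $kp=pf(k)$ for a homomorphism $f$, and $\nu_p=f_*$.
\end{proof}

\section{The category of connections}\label{S:cat}

By Proposition~\ref{P:semi}, the groupoids $C^{\rm strict}_{\mb E}$, $C^{\rm semi}_{\mb E}$, $\Omega^{\rm strict}_{\mb E}$ and $\Omega^{\rm semi}_{\mb E}$ are all equivalent. Let $\Omega^G(E_0,L(H))$ be the space of $G$-equivariant $L(H)$-valued $1$-forms on $E_0$. Its elements are the bundle maps from $\At(E_0)$ to the core of $\Ad(\mb E)$. Adding $D\lambda$ to a connection changes $(\omega_0,\beta)$ by $(\tau(\lambda),\,t^*\lambda-s^*\lambda)$. So every connection has the same automorphism group, namely the vector space
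\begin{equation}\label{E:aut}
\{\lambda\in\Omega^G(E_0,L(H)):\ \tau(\lambda)=0,\ s^*\lambda=t^*\lambda\}.
\end{equation}
It remains to describe the isomorphism classes.

\begin{theorem}\label{T:cat}
Let $\mb E$ be a principal $\mb G$-bundle over a proper Lie groupoid $\mb X$.
\begin{enumerate}
\item Every reduced connection is the reduction of a strict connection.
\item Two connections $(\omega_0,\beta)$ and $(\omega_0',\beta')$ are isomorphic if and only if some $\lambda\in\Omega^G(E_0,L(H))$ satisfies
\[
\omega_0'-\omega_0=\tau(\lambda),\qquad(\beta'-\beta)|_{A(\mb E)}=\lambda\rho .
\]
\item If the isotropy groups of $\mb X$ are finite, then reduction is a bijection from the isomorphism classes of connections onto the nonempty set of reduced connections. Thus the category of connections is equivalent to a disjoint union of copies of the group \eqref{E:aut}, one for each reduced connection.
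\end{enumerate}
\end{theorem}
\begin{proof}
Let $\partial\colon C\ra\Ad(E_0)$ be the core complex of $\Ad(\mb E)$. It is induced by $\tau$, so it has constant rank.

(1) Let $\theta$ be a reduced connection. Put
\[
W_0=(\ker\theta)/G\subset\At(E_0),\qquad W_1=s^{-1}(W_0)=t^{-1}(W_0)\subset\At(E_1).
\]
These subbundles form a VB-groupoid $\mb W$ with the same core as $\At(\mb E)$. The map $W_0\ra TX_0$ is onto, with kernel $\partial(C)$. So $\mb W\ra T\mb X$ is fibrewise surjective. Choose right inverses $\Sigma_C$ and $\Sigma_0$ on cores and on objects. Then $\Sigma_0\rho-\partial\Sigma_C$ has values in $\partial(C)$. It therefore equals $\partial\varphi$ for a bundle map $\varphi\colon A(\mb X)\ra C$, and $(\Sigma_C+\varphi,\Sigma_0)$ is a core splitting.

Proposition~\ref{P:split} gives a right inverse of $\mb W\ra T\mb X$. This is a strict connection with $\ker\omega_0\subset\ker\theta$. The forms $\overline{\omega_0}$ and $\theta$ agree on horizontal and on vertical vectors, so they are equal.

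(2) This is Proposition~\ref{P:homotopy}, written in terms of forms.

(3) By (1), Corollary~\ref{C:orbifold} and Proposition~\ref{P:semi}, it suffices to show that strict connections $R,R'$ with the same reduction are isomorphic. We have $R'-R=\Phi\pi_*$ for a morphism $\Phi\colon T\mb X\ra\Ad(\mb E)$, and $\Phi_0$ has values in $\partial(C)$. Choose $\lambda_1\colon TX_0\ra C$ with $\partial\lambda_1=\Phi_0$. Then $\Phi_C-\lambda_1\rho$ has values in the subbundle $\ker\partial$. The anchor $\rho$ is injective, so this map equals $\lambda_2\rho$ for a bundle map $\lambda_2\colon TX_0\ra\ker\partial$. With $\lambda=\lambda_1+\lambda_2$ we have $(\Phi_C,\Phi_0)=(\lambda\rho,\partial\lambda)$. By Proposition~\ref{P:homotopy}, $\Phi$ is $2$-isomorphic to zero, and so $R\cong R'$.
\end{proof}

\begin{example}
Part (3) can fail when the isotropy has positive dimension. On the product $[\mb R\rra e]$-bundle $S^1\times\mb R$ over the group $S^1$, with coordinates $(\phi,z)$, each form $dz+c\,d\phi$ with $c\in\mb R$ is a strict connection. No two are isomorphic, since $E_0$ is a point, although $\mf q=0$.
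\end{example}

\section{Lie $2$-groups whose bundles always admit connections}\label{S:groups}

We shall use the following decorated bundles. For a morphism of Lie groupoids $f\colon\mb X\ra G$, let $\mb E_f$ have $E_i=X_i\times G_i$, with $\mb G$ acting by right multiplication, and with
\begin{gather*}
s(\gamma,k)=(s(\gamma),s(k)),\qquad t(\gamma,k)=(t(\gamma),f(\gamma)t(k)),\\
(\gamma_2,k_2)\circ(\gamma_1,k_1)=\bigl(\gamma_2\circ\gamma_1,\ (1_{f(\gamma_1)^{-1}}k_2)\circ k_1\bigr).
\end{gather*}
We also note that if $z\in G_1$ has source $e$, the interchange law gives
\begin{equation}\label{E:z}
z(k_2\circ k_1)=(zk_2)\circ k_1=(1_{t(z)}k_2)\circ(zk_1).
\end{equation}

\subsection{Arbitrary base}
The isotropy obstruction vanishes over every \'etale Lie groupoid. So the next result identifies exactly the Lie $2$-groups for which properness can be dropped from Theorem~\ref{T:main}.

\begin{theorem}\label{T:all}
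If $\tau\colon L(H)\ra L(G)$ is bijective, then every principal $\mb G$-bundle over every Lie groupoid admits a connection. Otherwise, some principal $\mb G$-bundle over the \'etale groupoid $\mb X=[\mb Z^2\times\mb R\rra\mb R]$ of the trivial action admits no connection.
\end{theorem}
\begin{proof}
If $\tau$ is bijective, then $(s,t)$ identifies $L(\mb G)$ with the pair groupoid of $L(G)$. For any principal connection $\omega_0$ on $E_0$, the form $\omega_1=(s,t)^{-1}(s^*\omega_0,t^*\omega_0)$ is a principal connection on $E_1$, and $(\omega_1,\omega_0)$ is a functor.

Suppose that some $\xi\in L(G)$ has $\overline\xi\neq0$. Consider $\mb E_f$ with $f(n,x)=\exp(n_1x\xi)$. Let $\theta$ be a reduced connection, and let $a$ be its pull-back along $x\mapsto(x,e)$. Pulling back $s^*\theta=t^*\theta$ along $x\mapsto((1,0),x,1_e)$ gives $a=a^{\exp(x\xi)}$. At $x=0$ this says $\overline\xi=0$, a contradiction.

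Suppose instead that $\tau(\zeta)=0$ for some nonzero $\zeta\in L(H)$. Change the composition of the product bundle $\mb X\times\mb G$ to
\[
(m,x,k_2)\circ(n,x,k_1)=\bigl(m+n,\ x,\ (\exp(xm_1n_2\zeta),e)\,(k_2\circ k_1)\bigr).
\]
By \eqref{E:z} and the bilinearity of $m_1n_2$, this is associative, and we again have a principal $\mb G$-bundle. Put $\ell_n(x)=(n,x,1_e)$. For $m=(1,0)$ and $n=(0,1)$,
\[
\ell_m(x)\circ\ell_n(x)=\ell_{m+n}(x)\,(\exp(x\zeta),e),\qquad\ell_n(x)\circ\ell_m(x)=\ell_{m+n}(x).
\]
Given a strict connection, put $b_n=\beta(\ell_n'(0))$. Differentiating at $x=0$ and using \eqref{E:forms}, we get $b_m+b_n=b_{m+n}+\zeta$ and $b_n+b_m=b_{m+n}$. Hence $\zeta=0$, a contradiction.
\end{proof}

\subsection{Proper base}
Call $(\xi,h)\in L(G)\times H$ a \emph{periodic pair} if $\tau(h)=\exp\xi$ and $\alpha_{\exp(r\xi)}(h)=h$ for all $r\in\mb R$.

\begin{theorem}\label{T:circle}
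For a Lie $2$-group $\mb G$, the following are equivalent.
\begin{enumerate}
\item Every principal $\mb G$-bundle over every proper Lie groupoid admits a connection.
\item Every principal $\mb G$-bundle over the group $\mb R/\mb Z$ admits a connection.
\item Every periodic pair $(\xi,h)$ has $\xi\in\tau(L(H))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2), and let $(\xi,h)$ be a periodic pair. Consider $\mb E_f$ over the group $\mb R$, with $f(r)=\exp(r\xi)$. The element $z=(h^{-1},e)$ commutes with every $1_{f(r)}$, and $t(z)=f(1)^{-1}$. So the map $T(r,k)=(r+1,zk)$ preserves source and target. It commutes with the action of $G_1$, and \eqref{E:z} gives $T(a)\circ b=T(a\circ b)=a\circ T(b)$. The quotient of $\mb E_f$ by $T$ is thus a principal $\mb G$-bundle over $\mb R/\mb Z$. The curve $r\mapsto(r,1_e)$ shows that its isotropy obstruction sends $1$ to $\overline\xi$. Hence $\overline\xi=0$, which proves (3).

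Assume (3). Let $\mb E$ be a bundle over a proper Lie groupoid, $p\in E_0$, and $K$ the isotropy group at $\pi(p)$. Let $\widehat K$ be the manifold of arrows $a\in E_1$ with $s(a)=p$ and $\pi(a)\in K$. Define $f\colon\widehat K\ra G$ by $t(a)=pf(a)$. The product
\[
a*b=(a1_{f(b)})\circ b
\]
makes $\widehat K$ a Lie group, and makes $f$ and $\pi$ homomorphisms. By \eqref{E:Hbundle}, $\pi\colon\widehat K\ra K$ is a surjective submersion whose kernel consists of the elements $i(h)=1_p(h,e)$. We have $f(i(h))=\tau(h)$, and functoriality of the action gives
\[
a*i(h)=a\,(h,e),\qquad i(h)*a=a\,\bigl(\alpha_{f(a)^{-1}}(h),e\bigr).
\]
So $a$ commutes with $i(h)$ exactly when $\alpha_{f(a)}(h)=h$.

Let $\eta\in L(K)$ satisfy $\exp\eta=e$, and lift it to $\widehat\eta\in L(\widehat K)\subset A_p(\mb E)$. Then $\exp\widehat\eta=i(h)$ for some $h$, and this element commutes with all $\exp(r\widehat\eta)$. Hence $(f_*\widehat\eta,h)$ is a periodic pair, and $\nu_p(\eta)=\overline{f_*\widehat\eta}=0$. Such elements $\eta$ span $L(K)$, since $K$ is compact and they span the Lie algebra of each maximal torus. So $\nu_p=0$, and Theorem~\ref{T:main} gives (1).
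\end{proof}

\begin{example}
Condition (3) holds whenever $\tau\colon L(H)\ra L(G)$ is onto. It also holds for the categorical circle \cite{Ga}, given by $G=\mb R$, $H=\mb Z\times U(1)$, $\tau(n,z)=n$ and $\alpha_r(n,z)=(n,ze^{2\pi irn})$. There a periodic pair has $\xi=n$ and $e^{2\pi irn^2}=1$ for all $r$, so $\xi=0$. On the other hand, (3) fails for the ordinary group $G/\tau(H)=\mb R/\mb Z$.
\end{example}

\section{Connections on submersions of proper Lie groupoids}\label{S:sub}

Now let $\pi\colon\mb E\ra\mb X$ be any morphism of Lie groupoids that is a surjective submersion on arrows. Its differential is a fibrewise surjective morphism $T\mb E\ra\pi^*T\mb X$ of VB-groupoids over $\mb E$. Following \cite{LM}, a \emph{multiplicative Ehresmann connection} is a morphism of VB-groupoids right inverse to it.

Let $p\in E_0$ and $x=\pi(p)$. The maps $A_p(\mb E)\ra A_x(\mb X)$ and $T_pE_0\ra T_xX_0$ are onto, and so is $N_p\ra N_x$. The kernel $N_p^{\rm v}$ of the last map is invariant under the isotropy group at $p$. We put
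\[
\mf i_p^{\,0}=\{\eta\in\mf i_p:\ \eta\text{ acts as zero on }N_p^{\rm v}\}.
\]

\begin{theorem}\label{T:MEC}
Suppose that $\mb E$ is proper. Then $\pi$ admits a multiplicative Ehresmann connection if and only if $\pi_*(\mf i_p^{\,0})=\mf i_{\pi(p)}$ for every $p\in E_0$.
\end{theorem}
\begin{proof}
By Proposition~\ref{P:split}, applied over $\mb E$, it suffices to show that a core splitting exists near $p$ if and only if the condition holds at $p$. Use the model (P2) for $\mb E$ at $p$. In it, $A(\mb E)$ and $TE_0$ are trivial bundles over $O\times B$ with fibres $\mb R^n\oplus\mf i_p$ and $\mb R^n\oplus N_p$, and
\begin{equation}\label{E:anchor}
\rho_{(o,b)}(w,\eta)=(w,\eta b).
\end{equation}

Let $(\Sigma_C,\Sigma_0)$ be a core splitting near $p$, and let $\zeta\in\mf i_x$. For $y=(o,b)$ near $p$ in the submanifold $F=\pi^{-1}(x)$ of $E_0$, write $\Sigma_C(y,\zeta)=(w(y),\eta(y))$. The anchor of this vector is $\Sigma_0(y,\rho\zeta)=0$. So $w(y)=0$ and $\eta(y)b=0$. Differentiating the last identity along $F$ at $p$, we find that $\eta(p)$ annihilates the image of $T_pF$ in $N_p$. This image is $N_p^{\rm v}$, because $\pi_*$ maps $\rho(A_p(\mb E))$ onto $\rho(A_x(\mb X))$. Hence $\eta(p)\in\mf i_p^{\,0}$, and it is a lift of $\zeta$.

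Conversely, assume $\pi_*(\mf i_p^{\,0})=\mf i_x$. Choose
\begin{itemize}
\item a subspace $\mf l\subset\mf i_p^{\,0}$ mapped isomorphically onto $\mf i_x$,
\item a subspace $P\subset\mb R^n=\rho(A_p(\mb E))$ mapped isomorphically onto $\rho(A_x(\mb X))$,
\item a complement $W$ of $N_p^{\rm v}$ in $N_p$ that is invariant under the compact isotropy group.
\end{itemize}
At $p$, the map $\pi_*$ takes $P\oplus\mf l$ isomorphically onto $A_x(\mb X)$, and $P\oplus W$ isomorphically onto $T_xX_0$. So near $p$ the constant subbundles with these fibres are mapped isomorphically onto $\pi^*A(\mb X)$ and $\pi^*TX_0$. Since $\mf l$ annihilates $N_p^{\rm v}$, we have $\mf lN_p\subset W$. By \eqref{E:anchor}, the anchor maps the first subbundle into the second. The inverses of the two isomorphisms therefore form a core splitting.
\end{proof}

For extensions and uniform fibrations, $N_p^{\rm v}=0$ and the isotropy Lie algebras surject. For families of Lie groupoids, $\mf i_x=0$. So Theorem~\ref{T:MEC} contains the existence theorems of \cite{FM} for proper extensions, and of \cite{LM} for proper uniform fibrations and proper families.

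\begin{remark}
For a principal $2$-bundle, $N_p^{\rm v}$ consists of the classes of the vectors $\delta_p(\xi)$. An arrow $a$ from $p$ to $p$ fixes these classes, since $a1_{\exp(r\xi)}$ has source and target $p\exp(r\xi)$. So $\mf i_p^{\,0}=\mf i_p$, and the criteria of Theorems~\ref{T:main} and~\ref{T:MEC} agree. The first theorem does not follow from the second, because the total groupoid need not be proper. It never is when the kernel of $\tau\colon H\ra G$ is noncompact.
\end{remark}

\begin{example}
For a general submersion, surjectivity on isotropy is not enough, even when both groupoids are proper. Let $\pi$ be the morphism from the action groupoid $[U(2)\times\mb C^2\rra\mb C^2]$ to the group $U(1)$ given by the determinant. The isotropy group is $U(2)$ at $0$ and $U(v^\perp)$ at $v\neq0$, and each of them maps onto $U(1)$. But $N_0^{\rm v}=\mb C^2$ is a faithful representation, so $\mf i_0^{\,0}=0$. Hence $\pi$ admits no multiplicative Ehresmann connection.
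\end{example}

\end{document}
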